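\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,microtype,tikz}
\usepackage[margin=31mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\chtt}{\chi''_{\ell}}
\newcommand{\chb}{\chi''_{\ell,b}}
\DeclareMathOperator{\gap}{gap}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Unbounded multiple-colouring gaps and planar counterexamples for the List Total Colouring Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The List Total Colouring Conjecture was refuted by Noel. Cames van Batenburg, Goedgebeur, Mazzuoccolo and Negrini then turned every $t$-regular graph $G$, $t\ge3$, into a counterexample $R_t(G)$. These graphs are non-planar, and each violates the conjecture by exactly one colour. We prove that the violation is unbounded when every vertex and edge must receive $b$ colours. If $G$ is an expander of order $n$, then the $b$-fold total chromatic number of $R_t(G)$ is $(t+1)b$, while its list version is $(t+1)b+\Omega(\sqrt b)$ for all $b$ up to a constant multiple of $n$. The largest gap over all $b$ is $\Theta(\sqrt n)$. For the original conjecture, the case $b=1$, we give planar counterexamples. One of them is bipartite and has maximum degree three and treewidth three, both the least possible. We also give $t$-regular counterexamples with only $4t-2$ vertices for every $t\ge5$.
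\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple; multigraphs may have parallel edges but no loops. The \emph{elements} of a graph are its vertices and edges. For an integer $b\ge1$, a \emph{$b$-fold total colouring} of a graph $H$ gives each element a set of $b$ colours so that adjacent or incident elements get disjoint sets. We write $\chi''_b(H)$ for the fewest colours with which this can be done. We write $\chb(H)$ for the least $a$ such that, whenever every element has a list of $a$ colours, the sets can be chosen from the lists. Put
$$
\gap_b(H)=\chb(H)-\chi''_b(H)\ge0 .
$$
For $b=1$ we recover the total chromatic number $\chi''(H)$ and the list total chromatic number $\chtt(H)$. The following conjecture is due to Borodin, Kostochka and Woodall~\cite{BKW}, to Juvan, Mohar and \v{S}krekovski~\cite{JMS}, and to Hilton and Johnson~\cite{HJ}. For multiple-colouring forms of conjectures of this kind, see Kostochka and Woodall~\cite{KoW}.

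\begin{conjecture}[List Total Colouring Conjecture]\label{conj}
Every multigraph $H$ satisfies $\chtt(H)=\chi''(H)$.
\end{conjecture}

The equality holds for graphs of maximum degree at most two~\cite{JMS}, for graphs of treewidth at most two~\cite{HW,Woodall}, and for planar graphs of maximum degree at least twelve~\cite{BKW}. It fails in general: Noel~\cite{Noel} found a cubic counterexample of order $20$. Cames van Batenburg, Goedgebeur, Mazzuoccolo and Negrini~\cite{CGMN} extended his example by the following construction, which we state for multigraphs that need not be regular.

Let $t\ge3$ and let $G$ be a multigraph of maximum degree at most $t$. For each $v\in V(G)$ take a copy $X_v$ of $K_{t-1,t}$, called a \emph{block}. Its $t-1$ vertices of degree $t$ are \emph{private}, and its other $t$ vertices are \emph{terminals}. For each edge $uv$ of $G$ add an edge, called a \emph{connector}, from a terminal of $X_u$ to a terminal of $X_v$, using no terminal twice. This gives a simple graph $R_t(G)$. Noel's graph is $R_3(K_4)$.

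The main theorem of~\cite{CGMN} states that $\chi''(R_t(G))=t+1$ and $\chtt(R_t(G))=t+2$ for every $t$-regular graph $G$. Both~\cite{Noel} and~\cite{CGMN} ask whether the gap can be widened, and both point out that $\gap_1(H)\ge3$ would refute the List Edge Colouring Conjecture. Our main result is that in multiple colouring the same graphs have arbitrarily large gaps, whose order of magnitude we determine when $G$ is an expander. For $A\subseteq V(G)$ let $\partial_GA$ be the set of edges with exactly one end in $A$. Let $h(G)$ be the minimum of $|\partial_GA|/|A|$ over all $A$ with $0<|A|\le|V(G)|/2$.

\begin{theorem}\label{thm:main}
For all $t\ge3$ and $\varepsilon>0$ there are constants $c=c(t,\varepsilon)>0$ and $C=C(t)$ such that the following holds. Let $G$ be a connected $t$-regular graph of order $n$, and let $b\ge1$. Then $\chi''_b(R_t(G))=(t+1)b$, and:
\begin{enumerate}
\item[\rm(i)] if $n\ge4t(t+1)b$, then $\gap_b(R_t(G))\ge1$, and this is witnessed by lists that use only $(t+1)b+1$ colours in total;
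\item[\rm(ii)] if $h(G)\ge\varepsilon$ and $b\le cn$, then $\gap_b(R_t(G))\ge c\sqrt b$;
\item[\rm(iii)] $\gap_b(R_t(G))\le C\sqrt n$.
\end{enumerate}
\end{theorem}

For each $t\ge3$ there are arbitrarily large bipartite $t$-regular graphs with $h(G)$ bounded away from zero, for example those of~\cite{MSS}, and $R_t(G)$ is bipartite when $G$ is. So for every $t\ge3$ and every $b$, infinitely many connected bipartite $t$-regular graphs have $\gap_b=\Omega_t(\sqrt b)$. Taking $b=\lfloor cn\rfloor$ in (ii) and comparing with (iii), we get
$$
\max_{b\ge1}\ \gap_b(R_t(G))=\Theta(\sqrt n)
$$
along any family of $t$-regular expanders. In contrast, Galvin's theorem~\cite{Galvin} implies that the corresponding gap for edge colourings of bipartite graphs is zero for every $b$.

Our other two results give new information on Conjecture~\ref{conj} itself. Every counterexample in~\cite{Noel,CGMN} has a block with three connectors leading to one connected piece of the remaining graph. It therefore has a $K_{3,3}$ minor and is not planar.

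\begin{theorem}\label{thm:planar}
\leavevmode
\begin{enumerate}
\item[\rm(i)] There are a planar bipartite graph of order $20$ and a planar cubic graph of order $30$, each of maximum degree $3$ and treewidth $3$, with $\chi''=4$ and $\chtt=5$.
\item[\rm(ii)] For every $b\ge1$, infinitely many connected planar graphs $H$ of maximum degree $3$ and treewidth $3$ satisfy
$$
\chi''_b(H)=4b\qquad\text{and}\qquad \gap_b(H)\ge\frac{\sqrt b}{34\,(13+\log_2b)}.
$$
They can be taken to be all bipartite, or all cubic.
\end{enumerate}
\end{theorem}

By the positive results quoted above, neither the degree nor the treewidth in (i) can be lowered. The counterexamples of maximum degree $t$ in~\cite{CGMN} have at least four blocks. For $t\ge5$ two are enough.

\begin{theorem}\label{thm:small}
For every $t\ge5$ there is a bipartite $t$-regular graph $H$ of order $4t-2$ with $\chi''(H)=t+1$ and $\chtt(H)=t+2$. In particular, Conjecture~\ref{conj} has a counterexample of order $18$.
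\end{theorem}

The arguments of~\cite{Noel,CGMN} rest on the fact that a block coloured with $t+1$ colours leaves the same colour free at all its terminals. This property was used earlier in hardness proofs for total colouring~\cite{MSA}. We prove an approximate version that tolerates spare colours, and combine it with a discrepancy argument. A discrepancy-type estimate also appears in recent work of Gu and Xu~\cite{GX} on a different question about multiple list colouring.

Theorem~\ref{thm:main} is proved in four steps. Section~\ref{sec:total} determines $\chi''_b(R_t(G))$, and Sections~\ref{sec:one}, \ref{sec:sqrt} and~\ref{sec:upper} prove parts (i), (ii) and (iii). Theorems~\ref{thm:planar} and~\ref{thm:small} are proved in Section~\ref{sec:planar}, and Section~\ref{sec:final} lists what remains open. For the case $b=1$ of these two theorems, a reader needs only Proposition~\ref{prop:total}, Lemma~\ref{lem:block} with its corollary, and Section~\ref{sec:planar}. We do not decide whether $\gap_1$ can be two.

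\section{A $b$-fold total colouring with $(t+1)b$ colours}\label{sec:total}

The colouring in this section is that of~\cite[Proposition~3]{CGMN}. We include it because we need it for multigraphs that are not regular.

\begin{proposition}\label{prop:total}
Let $t\ge3$ and let $G$ be a multigraph of maximum degree at most $t$. Then $\chi''_b(R_t(G))=(t+1)b$ for every $b\ge1$.
\end{proposition}

\begin{proof}
A private vertex and its $t$ edges need $(t+1)b$ colours. For the upper bound we may assume $b=1$, since each colour can afterwards be replaced by $b$ copies.

Form a graph on the terminals by keeping the connectors and joining any two terminals of the same block. Its maximum degree is at most $t$. It contains no $K_{t+1}$, since such a clique would consist of the terminals of one block and a further vertex incident with $t$ connectors. By Brooks' theorem~\cite{Brooks} it has a proper colouring with colours from $\mathbb Z_t$, and we give the terminals these colours. In each block, number the private vertices $1,\dots,t-1$, and give colour $x+j$ to the edge from private vertex $j$ to the terminal of colour $x$. Give one additional colour to all private vertices and connectors. The result is a total colouring with $t+1$ colours.
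\end{proof}

\section{A lower bound of $(t+1)b+1$ for $\chb(R_t(G))$}\label{sec:one}

In this section and the next, $s$ is an integer with $0\le ts\le b$, and
$$
a=(t+1)b+s,\qquad q=b+ts.
$$
All lists have size $a$, so $s$ is the number of spare colours. Note that $a\le(t+2)b$ and $1/(t+1)\le q/a\le1/2$. As in~\cite{CGMN}, a block \emph{has list $L$} if $L$ is the list of each of its vertices and internal edges.

\begin{lemma}\label{lem:block}
Suppose that a block $X$ of $R_t(G)$ has list $L$, where $|L|=a$. In any $b$-fold total colouring from the lists, at most $q$ colours of $L$ appear on the connectors incident with $X$.
\end{lemma}

\begin{proof}
For $\gamma\in L$, let $\iota(\gamma)$ be $1$ if $\gamma$ appears on a connector incident with $X$, and $0$ otherwise. Let $\beta(\gamma)$ be the number of terminals of $X$ that receive $\gamma$. Let $\mu(\gamma)$ be the number of private vertices $y$ of $X$ such that $\gamma$ appears neither on $y$ nor on an edge at $y$. A private vertex and its edges use exactly $(t+1)b$ colours of $L$, so
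$$
\sum_{\gamma\in L}\mu(\gamma)=(t-1)s,\qquad\text{while}\qquad\sum_{\gamma\in L}\beta(\gamma)=tb.
$$

We claim that $\beta(\gamma)+\iota(\gamma)\le1+\mu(\gamma)$. This is clear if $\beta(\gamma)=0$. Otherwise no private vertex receives $\gamma$, so exactly $t-1-\mu(\gamma)$ internal edges receive it. Each internal edge, terminal or incident connector that receives $\gamma$ occupies one terminal of $X$, and no two occupy the same one. Thus $t-1-\mu(\gamma)+\beta(\gamma)+\iota(\gamma)\le t$, as claimed.

Summing over $L$ gives $tb+\sum_\gamma\iota(\gamma)\le a+(t-1)s$, that is, $\sum_\gamma\iota(\gamma)\le b+ts$.
\end{proof}

Given a colouring and a block $X_v$ with list $L$, we fix a set $U_v\subseteq L$ of size exactly $q$ that contains every colour of $L$ used on a connector at $X_v$. We call $U_v$ the \emph{exit set} of the block. For $b=1$ and $s=0$ it plays the role of the private colour of~\cite{CGMN}.

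\begin{corollary}\label{cor:copy}
If $X_u$, $X_v$ and a connector between them have the same list, then $|U_u\sd U_v|\le2ts$. In particular, $U_u=U_v$ if $s=0$.
\end{corollary}

\begin{proof}
Both exit sets have size $b+ts$ and contain the $b$ colours of the connector.
\end{proof}

We also use the following theorem.

\begin{theorem}[Linial and Sturtevant; see Kleitman and West~\cite{KlW}]\label{thm:leaves}
Every connected graph of order $n$ and minimum degree at least $3$ has a spanning tree with at least $n/4+2$ leaves.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $s=0$, so that $a=(t+1)b$ and $q=b$. Take a spanning tree of $G$ with at least $n/4$ leaves. The leaves induce a subgraph of $G$ of maximum degree at most $t-1$. Since $n/(4t)\ge a$, there is an independent set $W=\{w_i:i\in\mathbb Z_a\}$ of $a$ leaves. The graph $G-W$ is connected.

Let $L=\mathbb Z_a$, let $z$ be one further colour, and put $L_i=(L\setminus\{i\})\cup\{z\}$. For each $i$, choose two connectors $e_i$ and $f_i$ at $X_{w_i}$. Give the list $L_{i+1}$ to the block $X_{w_i}$ and the list $L_i$ to $f_i$. All other blocks and connectors, including the $e_i$, have list $L$.

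Suppose that there is a $b$-fold total colouring $\varphi$ from these lists. By Corollary~\ref{cor:copy}, the blocks $X_v$ with $v\notin W$ have a common exit set $U$, and hence $\varphi(e_i)=U$ for every $i$. As $0<|U|<a$, there is an $i$ with $i\in U$ and $i+1\notin U$. Then $\varphi(e_i)=U\subseteq L_{i+1}$, so $U_{w_i}=U$. The colour $z$ lies in the list of $X_{w_i}$ but not in its exit set, so $z\notin\varphi(f_i)$. Thus $\varphi(f_i)\subseteq L\setminus\{i\}$. The block at the other end of $f_i$ has list $L$ and exit set $U$, so $\varphi(f_i)\subseteq U\setminus\{i\}$. This set has only $b-1$ colours, a contradiction.
\end{proof}

The number of colours used here is optimal, since lists of size $(t+1)b$ drawn from fewer colours would all be equal. Noel's list assignment for $R_3(K_4)$ has the same feature.

\section{A lower bound of order $\sqrt b$ for the gap}\label{sec:sqrt}

When $s>0$, the exit sets may drift from block to block. We reserve some blocks to test that nearby exit sets are balanced, and choose the tests so that no single set passes nearly all of them. Expansion then shows that the drift is too small to help.

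Fix disjoint sets $L$ and $L'$ of $a$ colours each, and a $b$-subset $B$ of $L'$. Let $wu$ and $wu'$ be distinct edges of $G$, where $u=u'$ is allowed if $G$ is a multigraph, and suppose that $X_u$ and $X_{u'}$ have list $L$. For $b$-subsets $S$ and $T$ of $L$, we \emph{place the test $(S,T)$ at $w$} by assigning
\begin{itemize}
\item the list $L'$ to the block $X_w$;
\item the list $S\cup(L'\setminus B)$ to the connector of $wu$;
\item the list $(L\setminus T)\cup B$ to the connector of $wu'$.
\end{itemize}
Each of these lists has size $a$.

\begin{lemma}\label{lem:test}
Suppose that the test $(S,T)$ is placed at $w$. Then, in any $b$-fold total colouring from the lists, every set $U\subseteq L$ satisfies
$$
|U\cap T|-|U\cap S|\le2ts+|U_u\sd U|+|U_{u'}\sd U|.
$$
\end{lemma}

\begin{proof}
Every colour on either connector lies in the list, and hence in the exit set, of one of the two blocks that it joins. Therefore
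$$
b\le|U_u\cap S|+|U_w\setminus B|\qquad\text{and}\qquad b\le|U_{u'}\setminus T|+|U_w\cap B|.
$$
Adding these and using $|U_w|=|U_{u'}|=q$, we obtain $|U_{u'}\cap T|-|U_u\cap S|\le2q-2b=2ts$. Replacing $U_u$ and $U_{u'}$ by $U$ changes the left-hand side by at most $|U_u\sd U|+|U_{u'}\sd U|$.
\end{proof}

The tests are chosen at random, as in the standard lower bounds for the discrepancy of set systems (see~\cite{AS}). Put
$$
\lambda=\sqrt{\frac{b}{2(t+1)}}\qquad\text{and}\qquad p=\frac1{24(t+1)}.
$$

\begin{lemma}\label{lem:random}
If $m\ge144(t+1)(t+2)b$, then there are pairs $(S_1,T_1),\dots,(S_m,T_m)$ of $b$-subsets of $L$ such that every $q$-subset $U$ of $L$ satisfies $|U\cap T_i|-|U\cap S_i|\ge\lambda$ for at least $pm/2$ indices $i$.
\end{lemma}

\begin{proof}
Let $x_1,y_1,\dots,x_b,y_b$ be a uniformly random sequence of distinct colours of $L$. Put $S=\{x_1,\dots,x_b\}$ and $T=\{y_1,\dots,y_b\}$. Fix a $q$-subset $U$ and let $Z=|U\cap T|-|U\cap S|$. Let $\nu\le b$ be the number of $j$ for which exactly one of $x_j,y_j$ lies in $U$.

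Conditionally on the unordered pairs $\{x_j,y_j\}$, the variable $Z$ is a sum of $\nu$ independent uniform signs. Hence $Z$ is symmetric about $0$, and
$$
\E Z^2=\E\nu=\frac{2bq(a-q)}{a(a-1)}\ge\frac b{t+1},\qquad \E Z^4\le3\,\E\nu^2\le3b\,\E Z^2,
$$
where we used $1/(t+1)\le q/a\le1/2$. The Paley--Zygmund inequality gives
$$
\Pr(Z^2\ge\lambda^2)\ge\Pr\Bigl(Z^2\ge\tfrac12\E Z^2\Bigr)\ge\frac{(\E Z^2)^2}{4\,\E Z^4}\ge\frac1{12(t+1)}.
$$
By symmetry, $\Pr(Z\ge\lambda)\ge p$.

Now take $m$ independent copies of $(S,T)$. By the Chernoff bound, the probability that fewer than $pm/2$ of them have $Z\ge\lambda$ is at most $e^{-pm/8}$. Since $pm/8\ge\frac34(t+2)b\ge\frac34a$, this is less than $2^{-a}$. A union bound over the at most $2^a$ sets $U$ finishes the proof.
\end{proof}

A block that carries a test does not pass the exit set on to its neighbours. We therefore need many vertices whose deletion leaves an expander.

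\begin{lemma}\label{lem:delete}
Let $0<\varepsilon\le1$, and put $r=\lceil2t/\varepsilon\rceil$, $\eta=1/(4t^{2r+1})$ and $\varepsilon'=\varepsilon/(2t+2)$. Let $G$ be a $t$-regular graph of order $n>r$ with $h(G)\ge\varepsilon$. Then there is a set $W$ of at least $\eta n$ vertices, pairwise at distance at least $3$, such that $h(G-W)\ge\varepsilon'$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:leaves}, at least $n/4$ vertices of $G$ are not cut vertices. Among them choose a maximal set $W$ with pairwise distances greater than $2r$. A ball of radius $2r$ has at most $t^{2r+1}$ vertices, so $|W|\ge\eta n$.

Let $G'=G-W$ and let $A\subseteq V(G')$ with $0<|A|\le|V(G')|/2$. Let $W_A$ be the set of vertices of $W$ that have a neighbour in $A$. For $w\in W_A$, the graph $G-w$ is connected and has at least $r$ vertices. It thus has a connected subgraph $Y_w$ of order $r$ that contains a neighbour of $w$ belonging to $A$. All vertices of $Y_w$ are within distance $r$ of $w$, so the subgraphs $Y_w$ avoid $W$ and are pairwise disjoint. Each of them either lies inside $A$ or contains an edge of $\partial_{G'}A$. Hence $|W_A|\le|A|/r+|\partial_{G'}A|$, and
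$$
\varepsilon|A|\le|\partial_GA|\le|\partial_{G'}A|+t|W_A|\le(t+1)|\partial_{G'}A|+\frac{\varepsilon}{2}|A|.
$$
This gives $|\partial_{G'}A|\ge\varepsilon'|A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume $\varepsilon\le1$. With $r$, $\eta$ and $\varepsilon'$ as in Lemma~\ref{lem:delete}, set
$$
c=\min\left\{\frac1{r+1},\ \frac{\eta}{144(t+1)(t+2)},\ \frac{p}{4t\bigl(1+t/(\eta\varepsilon')\bigr)\sqrt{2(t+1)}}\right\}.
$$
Let $1\le b\le cn$ and $s=\gap_b(R_t(G))$. If $ts>b$, then $s>\sqrt b/t\ge c\sqrt b$. So assume $ts\le b$.

Since $cn\ge1$, we have $n>r$. Take $W$ from Lemma~\ref{lem:delete}, and put $G'=G-W$, $n'=|V(G')|$ and $m=|W|$. Then $m\ge\eta n\ge144(t+1)(t+2)b$, so Lemma~\ref{lem:random} supplies pairs $(S_w,T_w)$ indexed by $w\in W$. Give the list $L$ to the blocks and connectors that correspond to the vertices and edges of $G'$. For each $w\in W$ choose two neighbours $u_w$ and $u'_w$, and use them to place the test $(S_w,T_w)$ at $w$. These $2m$ neighbours are distinct vertices of $G'$. Give the list $L$ to the remaining connectors.

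All lists have size $a=(t+1)b+s=\chb(R_t(G))$, so there is a $b$-fold total colouring from them. We first show that its exit sets are close to a single set on average, by the usual $\ell_1$ Poincar\'e inequality for expanders. For $\gamma\in L$ let $A_\gamma=\{v\in V(G'):\gamma\in U_v\}$. Summing over ordered pairs of vertices, we have
\begin{align*}
\sum_{u,v\in V(G')}|U_u\sd U_v|
&=\sum_{\gamma\in L}2|A_\gamma|(n'-|A_\gamma|)
\le\frac{2n'}{\varepsilon'}\sum_{\gamma\in L}|\partial_{G'}A_\gamma|\\
&=\frac{2n'}{\varepsilon'}\sum_{uv\in E(G')}|U_u\sd U_v|
\le\frac{2n'}{\varepsilon'}\cdot\frac{tn}2\cdot2ts,
\end{align*}
where the last step is Corollary~\ref{cor:copy}. So the exit set $U$ of some vertex of $G'$ satisfies
\begin{equation}\label{eq:close}
\sum_{v\in V(G')}|U_v\sd U|\le\frac{2t^2sn}{\varepsilon'}.
\end{equation}

As $|U|=q$, at least $pm/2$ vertices $w\in W$ satisfy $|U\cap T_w|-|U\cap S_w|\ge\lambda$. Sum the inequality of Lemma~\ref{lem:test} over these $w$. By~\eqref{eq:close} and $n\le m/\eta$, we get
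$$
\frac{pm\lambda}2\le2tsm+\frac{2t^2sn}{\varepsilon'}\le2tsm\Bigl(1+\frac t{\eta\varepsilon'}\Bigr).
$$
By the choice of $\lambda$ and $c$, this gives $s\ge c\sqrt b$.
\end{proof}

\section{A matching upper bound for the gap}\label{sec:upper}

For the upper bound we share out the colours among the classes of a fixed total colouring, an idea used by Alon, Tuza and Voigt~\cite{ATV}. The rounding error is controlled by Spencer's theorem, combined with the bound on linear discrepancy by hereditary discrepancy.

\begin{theorem}[Spencer~\cite{Spencer}; Lov\'asz, Spencer and Vesztergombi~\cite{LSV}]\label{thm:spencer}
There is an absolute constant $\kappa$ with the following property. For any $N$ subsets $S_1,\dots,S_N$ of a finite set $\Omega$ and any $\theta\in[0,1]$, some $Y\subseteq\Omega$ satisfies $\bigl||Y\cap S_i|-\theta|S_i|\bigr|\le\kappa\sqrt N$ for all $i$.
\end{theorem}

\begin{proposition}\label{prop:upper}
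If a graph $H$ has $N$ elements and $\chi''(H)\le k$, then for every $b\ge1$,
$$
\chb(H)\le kb+\lceil k^2\kappa\sqrt N\,\rceil .
$$
\end{proposition}

\begin{proof}
Put $\delta=\kappa\sqrt N$, and let each element $x$ have a list $L(x)$ of size at least $kb+k^2\delta$. Let $\Omega_0$ be the union of the lists. For $j=1,\dots,k$ in turn, write
$$
\rho_j(x)=\frac{|\Omega_{j-1}\cap L(x)|}{k-j+1}.
$$
Use Theorem~\ref{thm:spencer} to choose $Y_j\subseteq\Omega_{j-1}$ with $\bigl||Y_j\cap L(x)|-\rho_j(x)\bigr|\le\delta$ for all $x$, and put $\Omega_j=\Omega_{j-1}\setminus Y_j$.

For $j<k$ we have $|\Omega_j\cap L(x)|\ge(k-j)\rho_j(x)-\delta$, and so $\rho_{j+1}(x)\ge\rho_j(x)-\delta$. Since $\rho_1(x)\ge b+k\delta$, it follows that $|Y_j\cap L(x)|\ge\rho_1(x)-j\delta\ge b$ for all $j$ and $x$. Fix a total colouring of $H$ with colours $1,\dots,k$, and give each element $x$ of colour $j$ any $b$ colours from $Y_j\cap L(x)$. The sets $Y_j$ are pairwise disjoint, so this is a $b$-fold total colouring.
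\end{proof}

If $G$ is $t$-regular of order $n$, then $R_t(G)$ has $(2t-1)(1+t/2)n$ elements. Propositions~\ref{prop:total} and~\ref{prop:upper}, with $k=t+1$, now give part (iii) and complete the proof of Theorem~\ref{thm:main}.

\section{Planar counterexamples and small counterexamples}\label{sec:planar}

Call a multigraph a \emph{doubled tree} if it has maximum degree at most $3$ and arises from a tree by doubling a non-empty set of edges.

\begin{lemma}\label{lem:planar}
If $G$ is a doubled tree, then $R_3(G)$ is connected, planar and bipartite, and has treewidth $3$. If $R_3(G)$ has $j$ vertices of degree $2$, then it is a subgraph of a connected planar cubic graph with $5j$ more vertices, treewidth $3$ and total chromatic number $4$.
\end{lemma}

\begin{proof}
The graph $R_3(G)$ is connected and bipartite because $G$ is. The doubled edges form a matching, and the connectors of all other edges are bridges. Deleting these bridges leaves copies of $K_{2,3}$ and at least one copy of the graph $D$ formed by two blocks joined by two connectors $xx'$ and $yy'$.

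A block with an added edge or path between two terminals is a subdivision of $K_4$. So $D$ contains a subdivision of $K_4$, and $D+x'y'$ consists of two subdivisions of $K_4$ glued along the edge $x'y'$. Gluing along an edge or a vertex preserves planarity and treewidth at most $3$. This proves the first statement.

For the second, let $F$ be obtained from the complete graph on $\{v_1,v_2,v_3,v_4\}$ by subdividing $v_1v_2$ with a vertex $v_5$. It has a total colouring with colour classes
$$
\{v_1,v_2,v_3v_4\},\quad\{v_3,v_2v_4,v_1v_5\},\quad\{v_4,v_1v_3,v_2v_5\},\quad\{v_5,v_2v_3,v_1v_4\}.
$$
Take a total $4$-colouring of $R_3(G)$. For each vertex $x$ of degree $2$, join $x$ to the vertex $v_5$ of a new copy of $F$. Exactly one colour is absent from $x$ and its old edges, and the same is true of $v_5$. Permute the colours in the copy of $F$ so that these two absent colours agree and $v_5$ is coloured differently from $x$. Give the absent colour to the new edge. The resulting graph is cubic and totally $4$-coloured. As the new edges are bridges, it is planar and has treewidth $3$.
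\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,vertex/.style={circle,fill=black,inner sep=1.6pt}]
\foreach \sg in {-1,1}{
 \begin{scope}[xscale=\sg,xshift=-3.4cm]
  \foreach \x in {-2.1,2.1,2.8}{
    \draw (0,1.8)--(\x,0)--(0,-1.8);
    \node[vertex] at (\x,0) {};}
  \foreach \x in {-0.7,0,0.7}{
    \draw (0,0.7)--(\x,0)--(0,-0.7);
    \node[vertex] at (\x,0) {};}
  \foreach \y in {-1.8,-0.7,0.7,1.8}{\node[vertex] at (0,\y) {};}
  \draw[very thick] (-2.1,0)--(-0.7,0) (0.7,0)--(2.1,0);
 \end{scope}}
\draw[very thick] (-0.6,0)--(0.6,0);
\foreach \x/\lab in {-4.7/1256,-2.1/1278,0/1234,2.1/3456,4.7/3478}{
  \node[font=\scriptsize] at (\x,0.17) {$\lab$};}
\end{tikzpicture}
\caption{A planar bipartite counterexample to Conjecture~\ref{conj}. The connectors are bold and labelled with their lists. The two outer blocks have list $\{1,2,3,4\}$ and the two inner blocks have list $\{5,6,7,8\}$.}
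\label{fig:planar}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
(i) Let $G$ be the path $w_1u_1u_2w_2$ with its first and last edges doubled. Then $R_3(G)$, shown in Figure~\ref{fig:planar}, has order $20$ and two vertices of degree $2$. Lemma~\ref{lem:planar} extends it to a cubic graph of order $30$. Both graphs have total chromatic number $4$. Both have $\chtt\le5$, since this bound holds for all cubic graphs~\cite[Theorem~3.1]{JMS}. It remains to find lists of size $4$ from which $R_3(G)$ cannot be coloured. Assign
\begin{itemize}
\item $\{1,2,3,4\}$ to $X_{u_1}$, $X_{u_2}$ and the connector between them;
\item $\{5,6,7,8\}$ to $X_{w_1}$ and $X_{w_2}$;
\item $\{1,2,5,6\}$ and $\{1,2,7,8\}$ to the two connectors at $X_{w_1}$;
\item $\{3,4,5,6\}$ and $\{3,4,7,8\}$ to the two connectors at $X_{w_2}$.
\end{itemize}
Suppose that a total colouring exists. Here $b=1$ and $s=0$, so exit sets are singletons, and $U_{u_1}=U_{u_2}=\{\gamma\}$ by Corollary~\ref{cor:copy}. By symmetry we may assume $\gamma\in\{3,4\}$. Then neither connector at $X_{w_1}$ has colour $1$ or $2$. So one has a colour in $\{5,6\}$ and the other a colour in $\{7,8\}$, contrary to Lemma~\ref{lem:block} for $X_{w_1}$.

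(ii) Let $d=\lceil\log_2(2880b)\rceil$, so that $2d+1\le2(13+\log_2b)$. Take a complete binary tree of depth $d$, with root $v$ and leaves $u_1,\dots,u_m$, where $m=2^d$. Join each $u_i$ to a new vertex $w_i$ by two parallel edges. Call this doubled tree $G$, and let $s=\gap_b(R_3(G))$. The required bound on $s$ is clear if $3s>b$, so assume $3s\le b$.

We use the notation of Section~\ref{sec:sqrt} with $t=3$. Give the list $L$ to the blocks and connectors of the binary tree. Since $m\ge2880b$, Lemma~\ref{lem:random} supplies pairs $(S_i,T_i)$, and we place the test $(S_i,T_i)$ at $w_i$. The lists have size $4b+s$, so a $b$-fold total colouring exists. For some $i$ we have $|U_v\cap T_i|-|U_v\cap S_i|\ge\lambda=\sqrt{b/8}$. Corollary~\ref{cor:copy}, applied along the path from $v$ to $u_i$, gives $|U_{u_i}\sd U_v|\le6sd$. Lemma~\ref{lem:test} now yields $\sqrt{b/8}\le6s(2d+1)$. As $6\sqrt8<17$, we conclude that
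$$
s\ge\frac{\sqrt b}{34\,(13+\log_2b)}.
$$

Attaching a path of any length to $v$ gives infinitely many doubled trees $G^*$ containing $G$. The graphs $R_3(G^*)$ and their cubic extensions from Lemma~\ref{lem:planar} contain $R_3(G)$ and have $\chi''_b=4b$. Their gaps are therefore at least $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $G$ consist of two vertices $u$ and $v$ joined by $t$ parallel edges, and let $H=R_t(G)$. Then $H$ is bipartite and $t$-regular, has order $4t-2$, and satisfies $\chi''(H)=t+1$ by Proposition~\ref{prop:total}. Given lists of size $t+2$, colour the vertices greedily. Every edge retains at least $t$ colours. This suffices by Galvin's theorem~\cite{Galvin}, which states that the list chromatic index of a bipartite multigraph equals its maximum degree. So $\chtt(H)\le t+2$.

Put $k=t+1$ and write $[i,j]=\{i,\dots,j\}$. The square $[1,k]^2$ is covered by at most five rectangles $P\times Q$ with $|P|+|Q|\le k$. For even $k$, take the four quadrants. For $k=2j+1$, take the central cell $\{j+1\}\times\{j+1\}$ together with
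\begin{align*}
&[1,j]\times[1,j+1], &&[1,j+1]\times[j+2,k],\\
&[j+2,k]\times[j+1,k], &&[j+1,k]\times[1,j].
\end{align*}
Give $X_u$ and $X_v$ disjoint lists $\{x_1,\dots,x_k\}$ and $\{y_1,\dots,y_k\}$. Since $t\ge5$, we can reserve a separate connector for each rectangle $P\times Q$. Give it a list of $k$ colours from
$$
\{x_i:i\notin P\}\cup\{y_i:i\notin Q\}.
$$
The other connectors get arbitrary lists of size $k$.

In a total colouring from these lists, the exit sets would be singletons $\{x_i\}$ and $\{y_{i'}\}$. The connector of a rectangle containing $(i,i')$ would have to receive $x_i$ or $y_{i'}$, and neither is in its list. Hence $\chtt(H)\ge t+2$.
\end{proof}

\section{Final remarks}\label{sec:final}

Some relation between $b$ and $n$ is necessary in Theorem~\ref{thm:main}(i) and (ii). Alon, Tuza and Voigt~\cite{ATV} proved that every graph has a multiplicity $b$ at which its $b$-fold list chromatic number equals $b$ times its fractional chromatic number. Applied to the total graph, this shows that each fixed $R_t(G)$ has $\gap_b=0$ for some $b$.

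Proposition~\ref{prop:upper} shows that our gaps have the largest possible order, as a function of the number of vertices, among all graphs with maximum degree $t$ and total chromatic number $t+1$. We do not know the largest gap as a function of $b$ alone. For bipartite graphs it is at most $b$: colour the vertices greedily, and apply Galvin's theorem with every edge replaced by $b$ parallel edges. For fixed $t\ge3$, the answer for bipartite graphs thus lies between $\Omega(\sqrt b)$ and $b$.

All our planar examples have a bridge and have maximum degree three. It remains open whether Conjecture~\ref{conj} holds for $2$-connected planar graphs, and whether it holds for planar graphs of maximum degree between $4$ and $11$. Finally, the lower bounds proved here exceed one only for large $b$, so Noel's question~\cite{Noel} whether $\chtt(H)\le\chi''(H)+1$ for every multigraph $H$ is still open.

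\end{document}
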